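\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LP}{\mathrm{LP}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Sign Uncertainty and Hermite Constants]{The Sign Uncertainty Principle for Hankel Transforms of Arbitrary Rank and the Hermite Constants of Number Fields}
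\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma(s)$ be a gamma factor of degree $D$. It determines a Hankel transform on $\BR_+$, for which one can pose the two sign uncertainty problems and the linear programming problem of Cohn and Elkies. We show that the logarithms of the sign uncertainty constants are $I(\gamma)+O(D^{8/9}\log 2D)$, with an explicit main term and an absolute implied constant, for every gamma factor of positive type. This class contains all gamma factors with real non-negative parameters. If such a factor has a pole at $s=0$, the same formula holds for the linear programming constant. The case $\gamma(s)=\Gamma_\BR(ns)$ is the recently determined asymptotic of the Cohn--Elkies bound. As an application we improve the upper bound for the Hermite constant of rank $n\geq 2$ over number fields of large degree. For $n=2$ and totally real fields, the coefficient of the root discriminant drops from $0.2026\ldots$ to $0.0893\ldots$.
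\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-I}

\subsection{Sign uncertainty principle}
Let $f$ be a non-zero real integrable function on $\BR^n$ with $\wh f=\pm f$ and $\int f\leq0$. J. Bourgain, L. Clozel and J.-P. Kahane (\cite{BCK10}), for the sign $+$, and H. Cohn and F. Gon\c{c}alves (\cite{CG19}), for the sign $-$, showed that $f$ cannot be non-negative outside a small ball. The least possible radius is closely related to the linear programming bound of H. Cohn and N. Elkies for sphere packings (\cite{CE03}). Numerical work in \cite{ACHLT20} predicted the asymptotic value $\sqrt n/\pi$. This was proved by OpenAI in \cite{OAI26}, for both signs and for the linear programming bound.

The Fourier transform of radial functions on $\BR^n$ is the Hankel transform attached to the single gamma function $\Gamma_\BR(ns)$. Here and below
\[
\Gamma_\BR(s)=\pi^{-s/2}\Gamma(s/2),\qquad \Gamma_\BC(s)=(2\pi)^{-s}\Gamma(s).
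\]
Summation formulas over number fields, and those attached to automorphic $L$-functions, involve products of many gamma functions. The corresponding transforms are the Hankel transforms of high rank (see \cite{Qi20}). Sign uncertainty principles for a range of operators, including the classical Hankel transform, were obtained in \cite{GOR23}. For the factors $\Gamma_\BR(s)^{r_1}\Gamma_\BC(s)^{r_2}$, test functions of Cohn--Elkies type go back to the work of R. Zimmert on ideals of small norm (\cite{Zim81}).

We determine the asymptotic solution of the three extremal problems in arbitrary rank, uniformly in the parameters.

\subsection{Hankel transforms attached to gamma factors}
By a {\bf gamma factor} we mean a function
\begin{equation}\label{gamma}
\gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),\qquad Q>0,\quad \lambda_j\geq\tfrac12,\quad \Re\mu_j\geq0,
\end{equation}
where $r\geq1$ and the multiset of pairs $(\lambda_j,\mu_j)$ is stable under complex conjugation. Its degree is $D=2\sum_j\lambda_j$. For $a>0$ put
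\begin{equation}\label{m}
m(a):=\sum_{j=1}^r\frac{e^{-\mu_ja/\lambda_j}}{1-e^{-a/\lambda_j}}.
\end{equation}
We say that $\gamma$ is of {\bf positive type} if $m\geq0$ on $\BR_+=(0,\infty)$. This holds when all $\mu_j$ are real. It also holds for the Rankin--Selberg factors $\prod_{j,k}\Gamma_\BR(s+it_j-it_k)$ with real $t_j$, for which $m(a)=|\sum_je^{-it_ja}|^2/(1-e^{-2a})$. If all $\mu_j$ are real and one of them is $0$, then $m\geq1$.

Write $s=\sigma+it$ and $\CM f(s)=\int_0^\infty f(x)x^{s-1}\ud x$.

\begin{dfn}\label{dfn:H}
A continuous integrable function $f\colon\BR_+\to\BR$ is {\bf admissible} if there are a continuous integrable function $\wh f\colon\BR_+\to\BR$ and a function $H$, continuous for $0\leq\sigma\leq1$, holomorphic for $0<\sigma<1$ and of at most exponential growth in $|t|$, such that
\[
\CM f(s)=\gamma(s)H(s)\quad\text{and}\quad \CM\wh f(s)=\gamma(s)H(1-s)\qquad(\sigma=1).
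\]
We call $\wh f$ the {\bf Hankel transform} of $f$ attached to $\gamma$.
\end{dfn}

Both $H$ and $\wh f$ are determined by $f$, and $f\mapsto\wh f$ is a linear involution of the space of admissible functions. In what follows $\int f$ means $\int_0^\infty f(x)\ud x$.

Let $A_\pm(\gamma)$ be the infimum of all $R>0$ for which there is a non-zero admissible $f$ with
\begin{equation}\label{Apm}
\wh f=\pm f,\qquad \int f\leq0,\qquad f\geq0\ \text{on}\ [R,\infty).
\end{equation}
Let $A_\LP(\gamma)$ be the infimum of all $R>0$ for which there is an admissible $f$ with
\begin{equation}\label{ALP}
\wh f\geq0,\qquad \int f\geq\int\wh f>0,\qquad f\leq0\ \text{on}\ [R,\infty).
\end{equation}
For $\gamma(s)=\Gamma_\BR(ns)$ these are the Euclidean problems, written in the variable $x=|v|^n$. Finally, define
\begin{equation}\label{I}
I(\gamma):=\frac{\gamma'}{\gamma}(1)-\int_0^\infty\tanh(a/2)\,e^{-a}m(a)\ud a .
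\end{equation}

\begin{thm}[Sign Uncertainty in Arbitrary Rank]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $\gamma$ be a gamma factor of positive type and degree $D$. Then
\[
-D^{1/2}(\log D+7)\ \leq\ \log A-I(\gamma)\ \leq\ C_0D^{8/9}\log 2D
\]
for $A=A_+(\gamma)$ and for $A=A_-(\gamma)$. If $m\geq1$, the same holds for $A=A_\LP(\gamma)$.
\end{thm}

No restriction is placed on the number of gamma functions or on the sizes of the $\lambda_j$ and $\mu_j$. To illustrate the main term, write $I(\Gamma_\BR(ns))=\frac n2\log c_n$, that is,
\begin{equation}\label{cn}
\log c_n=\frac{\Gamma'}{\Gamma}\Big(\frac n2\Big)-\log\pi-\frac2n\int_0^\infty\frac{\tanh(a/2)\,e^{-a}}{1-e^{-2a/n}}\ud a.
\end{equation}
Then $c_n\sim n/\pi^2$, so Theorem \ref{thm:main} contains the asymptotic formula of \cite{OAI26}. At the other extreme, $1/c_1=60.8\ldots$ and $2/c_2=22.3\ldots$ are the constants in A. Odlyzko's discriminant bounds (\cite{Odl90}). They also occur in Zimmert's theorem on twin classes (\cite{Zim81}).

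Two ideas in the proof come from \cite{OAI26}. One is to apply the maximum principle to Mellin transforms in the critical strip. The other is to correct the Mellin transform of the Gaussian by a symmetric factor such as $e^{h_0}$ in \eqref{h}, and to read off signs by the saddle point method.

Further arguments are needed for general $\gamma$, whose poles may have any multiplicities and positions. For the lower bound we work with the supremum norm of the Mellin transform, which removes all dependence on the $\mu_j$. For the upper bound we shift $\gamma$ slightly, and restore the shift by convolution with an infinitely divisible measure. We also place two auxiliary poles just outside the critical strip. The saddle point is then needed only in a bounded range, and no residue of $\gamma$ has to be computed.

\subsection{Dirichlet series and Hermite constants}
The test functions behind Theorem \ref{thm:main} bound the first term of a Dirichlet series with non-negative coefficients.

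\begin{thm}\label{thm:DS}
Let $\gamma$ be a gamma factor of degree $D$ with $m\geq1$. Let $Z(s)=\sum_ja_jx_j^{-s}$ and $Z^*(s)=\sum_jb_jy_j^{-s}$ converge for $\sigma>1$, where $a_j,b_j,x_j,y_j>0$. Assume that $\Lambda=\gamma Z$ and $\Lambda^*=\gamma Z^*$ continue meromorphically to $\BC$, that $\Lambda(s)=\Lambda^*(1-s)$, and that for some $\kappa>0$ the function
\[
\Lambda(s)-\kappa\Big(\frac1{s-1}-\frac1s\Big)
\]
is entire and bounded in vertical strips. Then some $x_j$ satisfies
\[
\log x_j\leq I(\gamma)+C_0D^{8/9}\log 2D.
\]
\end{thm}

Let $K$ be a number field of degree $d=r_1+2r_2$, with discriminant $\Delta_K$ and ring of adeles $\BA$. For $y\in K_v^n$, let $\|y\|_v$ be the maximum of the normalized absolute values of the coordinates if $v$ is finite, the Euclidean norm if $v$ is real, and the square of the Hermitian norm if $v$ is complex. For $g\in\GL_n(\BA)$ and $0\neq x\in K^n$, put $\|gx\|=\prod_v\|g_vx\|_v$. The {\bf Hermite constant} of $K$ in rank $n$ is
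\[
\Fh_n(K):=\sup_{|\det g|_\BA=1}\ \min_{0\neq x\in K^n}\|gx\|^{2/d}.
\]
It was studied by J. Thunder in \cite{Thu98}, and a variant for free modules by M. Icaza in \cite{Ica97}. J. Vaaler showed in \cite{Vaa03} that $\Fh_n(K)^{n/2}$ is the best constant in the Bombieri--Vaaler form of Siegel's lemma (\cite{BV83}), with Euclidean heights.

S. Ohno and T. Watanabe proved in \cite{OW01} that $\Fh_n(K)\leq|\Delta_K|^{1/d}\,\Fh_{nd}(\BQ)/d$. Together with \cite{OAI26}, this gives
\begin{equation}\label{old}
\Fh_n(K)\leq(1+o(1))\frac{n}{\pi^2}|\Delta_K|^{1/d}\qquad(nd\to\infty).
\end{equation}
We know of no better bound in the literature for fixed $n\geq2$ and large $d$.

\begin{thm}[Hermite Constants]\label{thm:HC}
For every number field $K$ and every $n\geq2$,
\[
\Fh_n(K)\leq c_n^{\,r_1/d}\Big(\frac{c_{2n}}2\Big)^{2r_2/d}|\Delta_K|^{1/d}\exp\big(2C_0(nd)^{-1/9}\log(2nd)\big).
\]
Moreover $c_n<n/\pi^2$ and $c_{2n}/2<n/\pi^2$ for every $n$.
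\end{thm}

Thus the constant in \eqref{old} is improved in every fixed rank and for every signature. For $n=2$, with Euler's constant denoted by $\gamma_0$,
\[
c_2=\frac{e^{-\gamma_0}}{2\pi}=0.0893\ldots,\qquad
\frac{c_4}{2}=\frac{e^{\pi/4-\gamma_0}}{2\sqrt2\,\pi}=0.1385\ldots,\qquad
\frac2{\pi^2}=0.2026\ldots.
\]
By the Minkowski--Hlawka theorem, no bound for $\Fh_{2d}(\BQ)$ can bring the inequality of \cite{OW01} below the constant $1/(\pi e)=0.117\ldots$. Since $\Gamma_\BR(2s)=2^s\Gamma_\BC(s)$, the test functions of \cite{Zim81} could also be used when $n=2$ and $K$ is totally real. They would give about $0.10$.

Theorem \ref{thm:main} shows that the constants in Theorem \ref{thm:HC} are the best that functions satisfying \eqref{ALP} can give. We do not determine the true asymptotic behavior of $\Fh_n(K)$, nor do we treat gamma factors that are not of positive type. The exponent $8/9$ has not been optimized.

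\subsection{Organization of the paper}
Section \ref{sec-GF} introduces a corrected gamma factor whose modulus on vertical lines is largest on the real axis. Section \ref{sec-LB} proves the lower bounds in Theorem \ref{thm:main}. Section \ref{sec-TF} constructs the test functions that give the upper bounds. Theorems \ref{thm:DS} and \ref{thm:HC} are deduced in Section \ref{sec-SF}.

\section{Gamma Factors of Positive Type}\label{sec-GF}

From now on $\gamma$ is of positive type. It is holomorphic and zero-free for $\sigma>0$, and positive on the positive real axis. Let $\ell=\log\gamma$ be the branch that is real there.

\subsection{Integral representation}
The formula $(\log\Gamma)''(z)=\int_0^\infty ue^{-zu}(1-e^{-u})^{-1}\ud u$ gives
\begin{equation}\label{ell2}
\ell''(s)=\int_0^\infty ae^{-sa}m(a)\ud a\qquad(\sigma>0).
\end{equation}
Integrating twice along a vertical segment, we obtain
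\begin{equation}\label{LK}
\ell(\sigma+it)=\ell(\sigma)+it\ell'(\sigma)+\int_0^\infty(e^{-iat}-1+iat)\,e^{-\sigma a}m(a)\frac{\ud a}a.
\end{equation}
Since $r\leq D$ and $(1-e^{-u})^{-1}\leq1+1/u$, we have
\begin{equation}\label{mbound}
0\leq m(a)\leq D(1+1/a).
\end{equation}
All constants in our final estimates depend on $\gamma$ only through \eqref{mbound}. This is the reason for the uniformity in Theorem \ref{thm:main}.

\subsection{The corrected gamma factor}
For $0\leq\eta\leq\frac1{10}$, define
\begin{equation}\label{h}
h_\eta(s):=-\int_0^\infty\frac{\cosh((s-\frac12)a)-1}{\cosh((\frac12+2\eta)a)}\,e^{-(1+5\eta)a}m(a)\frac{\ud a}a,
\qquad L_\eta(s):=\ell(s+3\eta)+h_\eta(s).
\end{equation}
By \eqref{mbound}, $h_\eta$ is holomorphic for $-1<\sigma<2$. It is real on the real axis, and $h_\eta(1-s)=h_\eta(s)$.

\begin{lem}\label{lem:L}
Let $-2\eta\leq\sigma\leq1+2\eta$, with $\sigma>0$ if $\eta=0$.
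\begin{itemize}
\item[(1)] $0\leq\Re h_\eta(\sigma+it)-h_\eta(\sigma)\leq\pi D|t|/2$.
\item[(2)] $\Re L_\eta(\sigma+it)\leq L_\eta(\sigma)$, with equality for all $t$ if $\sigma=1+2\eta$.
\item[(3)] $L_\eta''(\sigma)\geq0$. If $\sigma\geq\frac12$, then $L_\eta''(\sigma)\leq6D$.
\item[(4)] If $\eta>0$, then $|L_\eta''(\sigma+it)|\leq4D\eta^{-2}$ and $|L_\eta'''(\sigma+it)|\leq6D\eta^{-3}$.
\item[(5)] $|L_\eta'(1+2\eta)-I(\gamma)|\leq24\eta D$. In particular $L_0'(1)=I(\gamma)$.
\end{itemize}
\end{lem}

\begin{proof}
Put
\[
u(a)=\frac{\cosh((\sigma-\frac12)a)}{\cosh((\frac12+2\eta)a)}e^{-(1+5\eta)a},\qquad w(a)=e^{-(\sigma+3\eta)a}-u(a).
\]
Then $0\leq u(a)\leq e^{-(1+5\eta)a}$. Hence $w\geq0$, and $w=0$ when $\sigma=1+2\eta$. Taking real parts in \eqref{h},
\[
\Re h_\eta(\sigma+it)-h_\eta(\sigma)=\int_0^\infty(1-\cos at)\,u(a)m(a)\frac{\ud a}a.
\]
Since $u(a)m(a)/a\leq De^{-a}(1+a)/a^2\leq D/a^2$, this proves (1).

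By \eqref{ell2} and \eqref{LK},
\[
\Re L_\eta(\sigma+it)=L_\eta(\sigma)-\int_0^\infty(1-\cos at)\,w(a)m(a)\frac{\ud a}a,
\qquad L_\eta''(\sigma)=\int_0^\infty a\,w(a)m(a)\ud a.
\]
These give (2) and (3), because $\int_0^\infty(a+1)e^{-a/2}\ud a=6$.

For (4), use $|\cosh z|,|\sinh z|\leq\cosh(\Re z)$ and $\sigma+3\eta\geq\eta$. For $j=2,3$ we get
\[
|L_\eta^{(j)}(\sigma+it)|\leq2D\int_0^\infty(a^{j-1}+a^{j-2})e^{-\eta a}\ud a,
\]
which yields the stated bounds.

Finally,
\[
L_\eta'(1+2\eta)=\ell'(1+5\eta)-\int_0^\infty\tanh((\tfrac12+2\eta)a)\,e^{-(1+5\eta)a}m(a)\ud a.
\]
This equals $I(\gamma)$ at $\eta=0$. Its derivative in $\eta$ is at most $12\int_0^\infty ae^{-a}m(a)\ud a\leq24D$ in absolute value, which proves (5).
\end{proof}

\section{The Lower Bound}\label{sec-LB}

\begin{prp}\label{prp:LB}
Let $f\neq0$ be admissible, with $\wh f=\pm f$ and $f\geq0$ on $[R,\infty)$. Assume either that $\int f\leq0$, or that $f$ vanishes on $[R,\infty)$. Then
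\[
\log R\geq I(\gamma)-D^{1/2}(\log D+7).
\]
\end{prp}

\begin{proof}
Let $H$ be as in Definition \ref{dfn:H}, and put $M=\sup_t|\CM f(1+it)|$. Then $0<M<\infty$. Set
\[
\theta=\tfrac12D^{-1/2},\qquad \rho=R^\theta\exp\big(-\theta I(\gamma)+3D\theta^2\big).
\]
We shall show that $\rho\geq\theta/7$.

By Lemma \ref{lem:L}(2), the function $G=He^{-h_0}$ satisfies $|G|\leq Me^{-L_0(1)}$ on the line $\sigma=1$. Since $G(1-s)=\pm G(s)$ on that line, the same bound holds on $\sigma=0$. By Lemma \ref{lem:L}(1), $G$ has at most exponential growth. The Phragm\'en--Lindel\"of principle extends the bound to the whole strip. Using Lemma \ref{lem:L}(2) again,
\[
|\gamma(s)H(s)|\leq Me^{L_0(\sigma)-L_0(1)}\qquad(0<\sigma\leq1).
\]
So $\gamma H$ is bounded for $1-\theta\leq\sigma\leq1$. By Taylor's formula and Lemma \ref{lem:L}(3),(5),
\begin{equation}\label{line}
|\gamma(s)H(s)|\leq\rho MR^{-\theta}\qquad(\sigma=1-\theta).
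\end{equation}

Next we bound the tail of $f$. Let $\phi(x)$ be $1$ on $(0,1]$, $2-x$ on $[1,2]$, and $0$ on $[2,\infty)$. Then
\[
\CM\phi(z)=\frac{2^{z+1}-1}{z(z+1)}.
\]
For $\epsilon>0$, the Mellin transform of $\phi(x/R)-\phi(x/\epsilon)$ is $(R^z-\epsilon^z)\CM\phi(z)$. It is entire, and is $O(|z|^{-2})$ at infinity in vertical strips. Mellin inversion and Fubini's theorem give
\[
\int_0^\infty f(x)\big(\phi(x/R)-\phi(x/\epsilon)\big)\ud x
=\frac1{2\pi i}\int_{\Re z=0}(\gamma H)(1-z)\,(R^z-\epsilon^z)\CM\phi(z)\ud z.
\]
Move the contour to $\Re z=\theta$, and let $\epsilon\to0$. On that line $|\CM\phi(z)|\leq4|z|^{-2}$, so \eqref{line} gives
\begin{equation}\label{head}
\Big|\int_0^\infty f(x)\phi(x/R)\ud x\Big|\leq\frac{2\rho M}\theta.
\end{equation}
Write $f=f_0+f_1$ with $f_0(x)=f(x)\phi(x/R)$. Then $f_0$ vanishes beyond $2R$, while $f_1$ is non-negative and vanishes on $(0,R]$. Put $T=\int f_1$. If $\int f\leq0$, then \eqref{head} gives $T\leq2\rho M/\theta$. If $f$ vanishes on $[R,\infty)$, then $T=0$.

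The function $\CM f_1$ is holomorphic for $\sigma<1$ and continuous up to $\sigma=1$, and $|\CM f_1(s)|\leq TR^{\sigma-1}$ there. Define
\[
E(s)=(2R)^{1-s}\times\begin{cases}\CM f_0(s),&\sigma\geq1,\\ \gamma(s)H(s)-\CM f_1(s),&1-\theta\leq\sigma\leq1.\end{cases}
\]
The two formulas agree on $\sigma=1$, so $E$ is holomorphic across this line by Morera's theorem. It is bounded in the half-plane $\sigma\geq1-\theta$. On the boundary line, $|E|\leq2(\rho M+T)$ by \eqref{line}. By the maximum principle, this bound also holds on $\sigma=1$, where $|E|=|\CM f_0|$. Hence
\[
M\leq T+2(\rho M+T)\leq(2+6/\theta)\rho M\leq7\rho M/\theta.
\]
Thus $\rho\geq\theta/7$. Taking logarithms,
\[
\log R\geq I(\gamma)-3D\theta-\theta^{-1}\log(7/\theta)
=I(\gamma)-D^{1/2}\big(\tfrac32+\log196+\log D\big),
\]
and $\frac32+\log196<7$.
\end{proof}

\begin{cor}\label{cor:LB}
The lower bound in Theorem \ref{thm:main} holds for $A_+(\gamma)$, $A_-(\gamma)$ and $A_\LP(\gamma)$.
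\end{cor}

\begin{proof}
For $A_\pm(\gamma)$ this is immediate. Let $f$ satisfy \eqref{ALP}, and put $F=\wh f-f$. Then $\wh F=-F$, $\int F\leq0$, and $F\geq0$ on $[R,\infty)$. If $F\neq0$, apply Proposition \ref{prp:LB} to $F$. If $F=0$, then $f=\wh f$ is non-zero and vanishes on $[R,\infty)$, and the proposition applies to $f$.
\end{proof}

\section{Construction of the Test Functions}\label{sec-TF}

Let $N=\max(D,N_0)$, where $N_0$ is a sufficiently large absolute constant. Put
\[
\eta=N^{-1/9},\qquad W=10N^{8/9}\log N,\qquad L(s)=L_\eta(s)+W(s-\tfrac12)^2.
\]
By Lemma \ref{lem:L}, in the strip $-2\eta\leq\sigma\leq1+2\eta$ we have
\begin{gather}
\Re L(\sigma+it)\leq L(\sigma)-Wt^2,\qquad L''(\sigma)\geq2W,\label{damp}\\
|L''(s)|\leq N^2,\qquad|L'''(s)|\leq6N^{4/3}.\label{der}
\end{gather}
For $\sigma$ in this range put $x_\sigma=e^{L'(\sigma)}$, which increases with $\sigma$. By Lemma \ref{lem:L}(5),
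\begin{equation}\label{edge}
\log x_{1+2\eta}=I(\gamma)+O(N^{8/9}\log N).
\end{equation}

\subsection{A positive kernel}
Define the real function
\[
k(x):=\frac1{2\pi i}\int_{\Re s=\sigma}e^{L(s)}x^{-s}\ud s\qquad(-2\eta\leq\sigma\leq1+2\eta).
\]
By \eqref{damp}, it does not depend on $\sigma$, and for each such $\sigma$
\begin{equation}\label{kup}
|k(x)|\leq e^{L(\sigma)}x^{-\sigma}\qquad(x>0).
\end{equation}

\begin{lem}\label{lem:saddle}
For $-2\eta\leq\sigma\leq1+2\eta$ we have $k(x_\sigma)\geq\frac1{7N}e^{L(\sigma)}x_\sigma^{-\sigma}$.
\end{lem}

\begin{proof}
Put $J(t)=L(\sigma+it)-L(\sigma)-itL'(\sigma)$, so that
\[
k(x_\sigma)=\frac{e^{L(\sigma)}x_\sigma^{-\sigma}}{2\pi}\int_\BR\Re e^{J(t)}\ud t.
\]
Let $t_0=N^{-4/9}$. Since $L''(\sigma)$ is real, \eqref{der} gives $|\Im J(t)|\leq N^{4/3}|t|^3\leq1$ for $|t|\leq t_0$. The integrand is therefore positive on that interval. For $|t|\leq1/N$ we have $|J(t)|\leq\frac12$, and the integrand is at least $e^{-1/2}\cos\frac12>\frac12$. By \eqref{damp}, the range $|t|>t_0$ contributes at most $e^{-Wt_0^2}/(Wt_0)\leq N^{-10}$ in absolute value. So the integral is at least $N^{-1}-N^{-10}$.
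\end{proof}

Lemma \ref{lem:saddle} says nothing about the sign of $k$ outside $[x_{-2\eta},x_{1+2\eta}]$. We obtain positivity everywhere by convolving $k$ with
\[
p(x):=\min(x^\eta,x^{-1-\eta}),\qquad \CM p(s)=\frac1{s+\eta}+\frac1{1+\eta-s}\quad(-\eta<\sigma<1+\eta).
\]
We use $\CM p$ also for this rational function on all of $\BC$.

\begin{prp}\label{prp:pos}
For every $y>0$, we have $(k*p)(y):=\int_0^\infty k(z)p(y/z)\frac{\ud z}z>0$.
\end{prp}

\begin{proof}
The integrand is positive on $[x_{-2\eta},x_{1+2\eta}]$. We show that each of the two tails is dominated by a subinterval of this interval, the two subintervals being disjoint.

For the upper tail, put $z_+=x_{1+2\eta}$ and $\Psi(\sigma)=L(\sigma)-(\sigma-1-\eta)L'(\sigma)$. The function $z\mapsto p(y/z)z^{-1-\eta}$ is non-increasing. Let $q>0$ be its value at $z_+$. By \eqref{kup} with $\sigma=1+2\eta$,
\begin{equation}\label{tail}
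\int_{z_+}^\infty|k(z)|\,p(y/z)\frac{\ud z}z\leq qe^{L(1+2\eta)}\int_{z_+}^\infty z^{-\eta}\frac{\ud z}z=\frac q\eta e^{\Psi(1+2\eta)}.
\end{equation}
We have $\Psi'(\sigma)=-(\sigma-1-\eta)L''(\sigma)$ and $L''\geq2W$. Hence
\[
\Psi(\sigma)\geq\Psi(1+2\eta)+\tfrac34W\eta^2\qquad(1+\eta\leq\sigma\leq1+\tfrac32\eta).
\]
The interval $[x_{1+\eta},x_{1+3\eta/2}]$ lies to the left of $z_+$ and has logarithmic length at least $W\eta\geq1$. By Lemma \ref{lem:saddle}, $k(x_\sigma)x_\sigma^{1+\eta}\geq e^{\Psi(\sigma)}/(7N)$. So this interval contributes at least
\[
\frac q{7N}\exp\big(\Psi(1+2\eta)+\tfrac34W\eta^2\big).
\]
This exceeds \eqref{tail}, since $W\eta^2=10N^{2/3}\log N$.

For the lower tail, put $z_-=x_{-2\eta}$ and $\Psi(\sigma)=L(\sigma)-(\sigma+\eta)L'(\sigma)$. The function $z\mapsto p(y/z)z^\eta$ is non-decreasing. Let $q$ now be its value at $z_-$. By \eqref{kup} with $\sigma=-2\eta$, the range $z\leq z_-$ contributes at most $q\eta^{-1}e^{\Psi(-2\eta)}$ in absolute value. For $-\frac32\eta\leq\sigma\leq-\eta$ we have $\Psi(\sigma)\geq\Psi(-2\eta)+\frac34W\eta^2$. As above, the interval $[x_{-3\eta/2},x_{-\eta}]$ contributes more than the tail.
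\end{proof}

\subsection{The sign at infinity}
Define
\[
H_0(s):=\exp\big(h_\eta(s)+W(s-\tfrac12)^2\big)\CM p(s),\qquad b(s):=\frac{\gamma(s)}{\gamma(s+3\eta)}.
\]
Then $H_0(1-s)=H_0(s)$, $H_0(0)>0$, and
\begin{equation}\label{factor}
\gamma(s)H_0(s)=b(s)\,e^{L(s)}\,\CM p(s).
\end{equation}
In the strip $-2\eta\leq\sigma\leq1+2\eta$, the only poles of $H_0$ are $-\eta$ and $1+\eta$. By Lemma \ref{lem:L}(1), $H_0$ has Gaussian decay in $t$ there. For $\sigma>0$, formulas \eqref{ell2} and \eqref{LK} show that $b(\sigma)$ is non-increasing and that $|b(\sigma+it)|\leq b(\sigma)$.

Let $P$ be a real rational function without poles in this strip, and put
\[
f_P(x):=\frac1{2\pi i}\int_{\Re s=1}\gamma(s)H_0(s)P(s)x^{-s}\ud s.
\]
Moving the contour to $\sigma=\frac12$ and to $\sigma=1+\frac\eta2$ shows that $f_P$ is integrable. Therefore $f_P$ is admissible with $H=H_0P$, and
\begin{equation}\label{fP}
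\wh{f_P}=f_{P(1-\,\cdot\,)},\qquad\int f_P=\gamma(1)H_0(1)P(1).
\end{equation}

\begin{lem}\label{lem:sign}
There is a number $R_0$ with $\log R_0=I(\gamma)+O(N^{8/9}\log N)$ for which the following holds. If $|P(1+\eta)|\geq\eta$ and $|P(1+2\eta+it)|\leq20(1+|t|)^3$ for all real $t$, then
\[
P(1+\eta)f_P(x)>0\qquad(x\geq R_0).
\]
\end{lem}

\begin{proof}
Move the contour to $\sigma=1+2\eta$. By \eqref{factor}, the pole at $1+\eta$ contributes
\[
b(1+\eta)\,e^{L(1+\eta)}P(1+\eta)\,x^{-1-\eta}.
\]
On the new line we have $|\CM p|\leq2/\eta$ and $|b|\leq b(1+\eta)$. By \eqref{damp}, the remaining integral is at most
\[
C\eta^{-1}b(1+\eta)\,e^{L(1+2\eta)}x^{-1-2\eta}
\]
in absolute value, with $C$ absolute. By convexity, $L(1+2\eta)-L(1+\eta)\leq\eta\log x_{1+2\eta}$. So the ratio of the remainder to the polar term is at most $C\eta^{-2}(x_{1+2\eta}/x)^\eta$ in absolute value. Take $R_0=x_{1+2\eta}(2C\eta^{-2})^{1/\eta}$, and use \eqref{edge}.
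\end{proof}

\begin{cor}\label{cor:pm}
We have $A_+(\gamma)\leq R_0$ and $A_-(\gamma)\leq R_0$.
\end{cor}

\begin{proof}
Take $P(s)=s(s-1)$ for the sign $+$, and $P(s)=s(s-1)(2s-1)$ for the sign $-$. By \eqref{fP}, $\wh{f_P}=\pm f_P$ and $\int f_P=0$. By Lemma \ref{lem:sign}, $f_P>0$ on $[R_0,\infty)$.
\end{proof}

\subsection{The linear programming bound}

\begin{prp}\label{prp:LP}
Assume that $m\geq1$. Then there is an admissible function $f$ with $\wh f\geq0$ on $\BR_+$ and $f<0$ on $[6R_0,\infty)$. The associated function $H$ satisfies $H(1)\geq H(0)>0$. It is holomorphic, with Gaussian decay in $t$, for $-\eta<\sigma<1+\eta$.
\end{prp}

\begin{proof}
Put
\[
c(s)=\frac{s+\eta/2}{s+3\eta},\qquad P(s)=c(1-s).
\]
Then $P(1+\eta)=-\frac14$, and $|P|\leq\frac32$ on the line $\sigma=1+2\eta$. By Lemma \ref{lem:sign}, $f_P<0$ on $[R_0,\infty)$.

By \eqref{factor} and \eqref{fP}, the Mellin transform of $\wh{f_P}$ on the line $\sigma=1$ is
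\[
B(s)\,\CM(k*p)(s),\qquad\text{where}\quad B(s):=b(s)c(s).
\]
By \eqref{ell2}, $(\log B)''(s)=\int_0^\infty ae^{-sa}\nu(a)\ud a$ for $\sigma>0$, where
\[
\nu(a)=(1-e^{-3\eta a})m(a)+e^{-3\eta a}-e^{-\eta a/2}.
\]
Since $m\geq1$, we have $\nu(a)\geq1-e^{-\eta a/2}\geq0$. As in \eqref{LK},
\[
\log\frac{B(1+it)}{B(1)}=it\frac{B'}B(1)+\int_0^\infty(e^{-iat}-1+iat)\,e^{-a}\nu(a)\frac{\ud a}a,
\]
and $\int_0^\infty ae^{-a}\nu(a)\ud a<\infty$. By the L\'evy--Khintchine theorem, $B(1+it)/B(1)$ is the characteristic function of a probability measure. As $B(1)>0$, there is a finite positive measure $\beta$ on $\BR_+$ with $B(1+it)=\int z^{it}\ud\beta(z)$. It follows that
\[
\wh{f_P}(y)=\int_0^\infty(k*p)(y/z)\,z^{-1}\ud\beta(z)
\]
for almost all $y$, because both sides are integrable and have the same Mellin transform on $\sigma=1$. By Proposition \ref{prp:pos} and continuity, $\wh{f_P}\geq0$ everywhere.

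Finally, take $f(x)=f_P(x/6)$. Then $H(s)=6^sH_0(s)c(1-s)$ and $\wh f(y)=6\wh{f_P}(6y)$. Since $c(0)=\frac16$ and $0<c(1)<1$, we have $H(1)=H_0(0)\geq H(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds are Corollary \ref{cor:LB}. Choose the absolute constant $C_0$ so that
\begin{equation}\label{C0}
\log(6R_0)\leq I(\gamma)+C_0D^{8/9}\log2D.
\end{equation}
The upper bounds for $A_\pm(\gamma)$ follow from Corollary \ref{cor:pm}. The function of Proposition \ref{prp:LP} satisfies \eqref{ALP} with $R=6R_0$, because $\int f=\gamma(1)H(1)$ and $\int\wh f=\gamma(1)H(0)$. This gives the upper bound for $A_\LP(\gamma)$.
\end{proof}

\section{The Summation Formula and the Hermite Constants}\label{sec-SF}

\subsection{Dirichlet series with non-negative coefficients}

\begin{proof}[Proof of Theorem \ref{thm:DS}]
Let $f$ and $H$ be as in Proposition \ref{prp:LP}. By absolute convergence,
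\[
\sum_ja_jf(x_j)=\frac1{2\pi i}\int_{\Re s=1+\eta/2}\Lambda(s)H(s)\ud s.
\]
Move the contour to $\sigma=-\eta/2$, replace $s$ by $1-s$, and use the functional equation. This gives the summation formula
\[
\sum_ja_jf(x_j)=\kappa\big(H(1)-H(0)\big)+\sum_jb_j\wh f(y_j).
\]
The right-hand side is non-negative. If every $x_j$ were at least $6R_0$, the left-hand side would be negative. Hence some $x_j$ is less than $6R_0$, and \eqref{C0} completes the proof.
\end{proof}

\subsection{Hermite constants of number fields}
We use the standard additive character of $K\backslash\BA$, the self-dual measures, and the Poisson summation formula, as in \cite{Tat67}.

\begin{proof}[Proof of Theorem \ref{thm:HC}]
Let $\Phi=\prod_v\Phi_v$ be the following function on $\BA^n$. At a finite place, $\Phi_v$ is the characteristic function of the integral vectors. At a real place, $\Phi_v(y)=e^{-\pi\|y\|_v^2}$. At a complex place, $\Phi_v(y)=e^{-2\pi\|y\|_v}$. The Fourier transform of $\Phi$ is $|\Delta_K|^{-n/2}\Phi(\Fd y)$, where $\Fd$ is a finite idele generating the different, so that $|\Fd|_\BA=|\Delta_K|^{-1}$.

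Fix $g\in\GL_n(\BA)$ with $|\det g|_\BA=1$, and let $g^*$ be its inverse transpose. For $\alpha\in\BA^\times$ put
\[
\Theta(\alpha,g)=\sum_{x\in K^n}\Phi(\alpha gx),\qquad u(\alpha)=|\alpha|_\BA|\Delta_K|^{1/2}.
\]
The Poisson summation formula gives
\begin{equation}\label{PSF}
\Theta(\alpha,g)=u(\alpha)^{-n}\,\Theta(\Fd\alpha^{-1},g^*),\qquad u(\Fd\alpha^{-1})=u(\alpha)^{-1}.
\end{equation}
Define
\[
\Lambda(s,g)=\int_{K^\times\backslash\BA^\times}\big(\Theta(\alpha,g)-1\big)u(\alpha)^{ns}\ud^\times\alpha.
\]
Split the integral at $u=1$ and apply \eqref{PSF} to the part $u\leq1$. We find that it converges for $\sigma>1$, and that
\[
\Lambda(s,g)=\kappa\Big(\frac1{s-1}-\frac1s\Big)
+\int_{u\geq1}\Big(\big(\Theta(\alpha,g)-1\big)u^{ns}+\big(\Theta(\alpha,g^*)-1\big)u^{n(1-s)}\Big)\ud^\times\alpha,
\]
where $\kappa>0$ does not depend on $g$. The last integral is entire and bounded in vertical strips. Thus $\Lambda(s,g)=\Lambda(1-s,g^*)$.

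On the other hand, group the non-zero vectors $x$ by the lines they span, unfold, and evaluate the local integrals. For a suitable normalization of the Haar measure and $\sigma>1$, we obtain
\[
\Lambda(s,g)=\gamma(s)\,\zeta_K(ns)\sum_{x\in\BP^{n-1}(K)}\|gx\|^{-ns},
\qquad\gamma(s)=|\Delta_K|^{ns/2}\Gamma_\BR(ns)^{r_1}\Gamma_\BC(ns)^{r_2}.
\]
This gamma factor has degree $D=nd$, and $m\geq1$ since all $\mu_j$ vanish. The Dirichlet series has positive coefficients, and its smallest $x_j$ is $\min_x\|gx\|^n$. So Theorem \ref{thm:DS} gives
\[
n\log\min_x\|gx\|\leq I(\gamma)+C_0(nd)^{8/9}\log(2nd).
\]
The functional $I$ is additive on products, and $\Gamma_\BC(ns)=2^{-ns}\Gamma_\BR(2ns)$. Hence
\[
I(\gamma)=\frac n2\Big(\log|\Delta_K|+r_1\log c_n+2r_2\log\frac{c_{2n}}2\Big).
\]
Multiplying by $2/(nd)$ and taking the supremum over $g$, we get the stated bound for $\Fh_n(K)$.

It remains to compare $c_n$ with $n/\pi^2$. We have
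\[
\frac{\Gamma'}{\Gamma}\Big(\frac n2\Big)<\log\frac n2,\qquad
\frac{2/n}{1-e^{-2a/n}}>\frac1a,\qquad
\int_0^\infty\tanh(a/2)\,e^{-a}\frac{\ud a}a=\log\frac\pi2,
\]
the last identity being the integral form of the Wallis product. Inserting these in \eqref{cn} gives $c_n<n/\pi^2$ for all $n\geq1$, and hence also $c_{2n}/2<n/\pi^2$.
\end{proof}

\begin{rmk}
In the first two inequalities of the last display, the two sides differ by $O(1/n)$, uniformly in $a$. Thus $c_n=n/\pi^2+O(1)$. For $n=1,2,4$, the integral in \eqref{cn} equals $\frac12$, $\log2$ and $\log2+2-\frac\pi2$, respectively. These give the numerical values quoted in Section \ref{sec-I}.
\end{rmk}

\end{document}
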